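# The scheme of q-commuting matrices is reduced

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lu determined the irreducible components of the variety of pairs of $n\times n$ matrices with $AB=qBA$. We determine its ideal. In characteristic zero, for every $n$ and every $q\ne0$, the entries of $AB-qBA$ generate a radical ideal. We also compute the bigraded Hilbert series of the GIT quotient.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero, and let $q\in\Bbbk^*$ have order $\ell\in\{1,2,\dots,\infty\}$. Let $P=P_n=\Bbbk[A,B]$ be the polynomial ring on the entries of two generic $n\times n$ matrices. Let $I\subset P$ be the ideal generated by the entries of $AB-qBA$. Then $\mathcal X_n=\operatorname{Spec}P/I$ is the scheme of $n$-dimensional modules over the quantum plane. We may and do assume that $\Bbbk$ is algebraically closed.

### Known results

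Chen and Lu [CL], extending the case $q=-1$ due to Chen and Wang [CW], described the underlying variety. For $\ell<\infty$, its components are indexed by the pairs $(\mathbf m,\mathbf r)\in\mathbb N^\ell\times\mathbb N^{\ell-1}$ with $\sum im_i+\sum ir_i=n$, and have dimension $n^2+m_\ell$. For $\ell=\infty$ all components have dimension $n^2$. They also found the components of the GIT quotient and their dimensions. Huang [H] counted the points over finite fields. These results concern only the zero set of $I$.

The scheme structure was understood in two cases.

* If $n<\ell$, the dimension formula makes $\mathcal X_n$ a complete intersection, and reducedness is a tangent space computation at generic points.
* If $q=1$, reducedness is part of the Artin–Hochster conjecture. Sempliner and Yang [SY] recently proved that the commuting scheme is normal and Cohen–Macaulay, using categorical local Langlands. (The "$q$-commuting scheme" in their proof is the different scheme $xyx^{-1}=y^q$.)

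In the remaining range $2\le\ell\le n$, components of different dimensions meet at the origin. So $\mathcal X_n$ is not Cohen–Macaulay, and the usual way of excluding embedded primes is unavailable.

### New results

**Theorem A.** *For every $n$ and every $q\in\Bbbk^*$, the ideal $I$ is radical.*

Thus the main theorem of [CL] holds scheme-theoretically. The ideal $I$ is the intersection of the prime ideals of their components, each with multiplicity one, and there are no embedded primes. To my knowledge this is new for $2\le\ell\le n$, already for anticommuting matrices. The proof is uniform in $q$ and does not use [SY], so it also gives another proof that the commuting scheme of $\mathfrak{gl}_n$ is reduced in characteristic zero.

**Theorem B.** *Let $h_n(t_1,t_2)$ be the Hilbert series of the coordinate ring of the variety $\mathcal X_n/\!/\mathrm{GL}_n$, bigraded by the degrees in $A$ and $B$. Then*
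$$\sum_{n\ge0}h_nu^n=\frac1{1-u}\prod_{i\ge1}\frac1{(1-ut_1^i)(1-ut_2^i)}\prod_{i,j\ge1}\frac1{1-u^\ell t_1^{\ell i}t_2^{\ell j}},$$
*where the last product is omitted if $\ell=\infty$.*

### Method

We view $P$ as a bimodule over $\Bbbk[\mathfrak{gl}_n]$ through $AB$ and $BA$. Then $P/I$ is a twisted Hochschild homology group. We filter $P$ by dominant weights and express the homology of each graded piece through Soergel bimodules (§§3–5). By induction on $n$, this confines nilpotents to the locus where $AB$ is nilpotent. A periodic complex then shows that a nonzero function supported there has support of dimension at least $n^2$, which is too large for a nilpotent (§§6–7).

The filtration is modelled on the Schubert filtration in the work of Braverman, Finkelberg and Nakajima [BFN]. Lemma 5.1 is a twisted analogue of the freeness of Hochschild homology of type A Soergel bimodules, due to Rasmussen [R] (see also [WW]). The periodic complex is the one computing stable Tor over a hypersurface [E].

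## 2. Notation and quoted results

Let $G=\mathrm{GL}_n$, with Lie algebra $\mathfrak g$, diagonal torus $T$, and Weyl group $W=S_n$. Put $S=\Bbbk[\mathfrak g]$ and $R=\Bbbk[\mathfrak t]=\Bbbk[x_1,\dots,x_n]$. Let $\mathfrak m$ be the irrelevant ideal of $R^W=S^G$, and let $\delta\in R^W$ be the discriminant. An element is **torsion** if a power of $\mathfrak m$ kills it, and $\operatorname{tors}F$ is the torsion submodule of $F$. For dominant $\lambda\in\mathbb Z^n$, let $V_\lambda$ be the irreducible $G$-module, $W_\lambda$ the stabilizer of $\lambda$, and $R^\lambda=R^{W_\lambda}$.

### Soergel bimodules

An $R$-bimodule is a graded module over $R\otimes R=\Bbbk[x,x']$. For $y\in W$, let $R_y$ be the coordinate ring of the graph $\{x'_k=x_{y(k)}\}$. Put $p_y=\prod\alpha_s(x)$, where $s$ runs over the reflections with $sy<y$ and $\alpha_s$ is the corresponding positive root.

Let $F$ be a bimodule supported on the union of the graphs. Let $\Gamma_yF$, $\Gamma_{\le i}F$ and $\Gamma_{\ge i}F$ consist of the elements supported on the graph of $y$, on the graphs of length $\le i$, and on those of length $\ge i$. Let $\Gamma^yF$ be the quotient of $F$ by the elements supported on the graphs other than that of $y$.

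A finitely generated $F$ **has both flags** if, for all $i$, both $\Gamma_{\le i}F/\Gamma_{\le i-1}F$ and $\Gamma_{\ge i}F/\Gamma_{\ge i+1}F$ are direct sums of shifts of $R_y$ with $\operatorname{len}(y)=i$. This property passes to direct summands. We use the following results of Soergel [So].

**(S1)** Soergel bimodules have both flags, and their quotients $\Gamma^y$ are free over $R$. Up to shift, the indecomposable ones are the $\mathsf B_y$, $y\in W$. The bimodule $\mathsf B_y$ is supported on the graphs of the $y'\le y$, with $\Gamma^y\mathsf B_y\cong R_y$ and $\Gamma_y\mathsf B_y=p_y\Gamma^y\mathsf B_y$.

**(S2)** Let $F$ have both flags, let $y$ have maximal length in its support, and let $\mathsf B$ be a Soergel bimodule. Then every map $\mathsf B\to\Gamma^yF$ lifts to $F$, and every map $\Gamma_yF\to\mathsf B$ extends to $F$. This follows from the additivity along flags of the Hom formula [So, Theorem 5.15].

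**(S3)** The split Grothendieck ring of Soergel bimodules is the Hecke algebra of $W$ over $\mathbb Z[v^{\pm1}]$. For a parabolic subgroup $W_J$, the class of $R\otimes_{R^{W_J}}R$ is a unit times $\sum_{w\in W_J}T_w$.

### The Steinberg variety

Let $Q^\pm$ be the upper and lower triangular Borel subgroups. The Grothendieck resolutions $\widetilde{\mathfrak g}^\pm=G\times^{Q^\pm}\mathfrak q^\pm$ map to $\mathfrak g$ and to $\mathfrak t$. Let $\mathcal L_\lambda^+$ and $\mathcal L_\lambda^-$ be the line bundles on $G/Q^+$ and $G/Q^-$ whose sections are $V_\lambda^*$ and $V_\lambda$. Put
$$Z=\widetilde{\mathfrak g}^+\times_{\mathfrak g}\widetilde{\mathfrak g}^-,\qquad \mathcal L_\lambda=\mathcal L_\lambda^+\boxtimes\mathcal L_\lambda^-,\qquad \widetilde N_\lambda=\Gamma(Z,\mathcal L_\lambda).$$
The two maps $x,x':Z\to\mathfrak t$ make $\widetilde N_\lambda$ an $R$-bimodule.

Stratifying by the relative position of the two flags shows that the fibres of $x$ have dimension $n^2-n$. Hence $Z$ is a complete intersection in $\widetilde{\mathfrak g}^+\times\widetilde{\mathfrak g}^-$, flat over $\mathfrak t$, with $\omega_Z\cong\mathcal O_Z$. It is smooth where $\delta\ne0$, so it is reduced. It has one component $Z_y$ over each graph.

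In the next two statements we identify $\widetilde{\mathfrak g}^\pm$ with a single variety $\widetilde{\mathfrak g}$. The sources treat $\mathfrak{sl}_n$, and passing to $\mathfrak{gl}_n$ multiplies every variety by a line.

**(BR)** [BR, §§1–2] The $Z_y$ are Cohen–Macaulay. The extended affine braid group acts on $D^b\mathrm{Coh}(\widetilde{\mathfrak g})$. The kernels of the $T_w$, $w\in W$, are the structure sheaves of the components of $Z$. For dominant $\mu$, the element $\theta_\mu=T_{t_\mu}$ acts by tensoring with the corresponding globally generated line bundle.

**(BM)** [BM, §§1.4–1.5] There is a t-structure on $D^b\mathrm{Coh}(\widetilde{\mathfrak g})$ for which $R\Gamma$ is exact and $T_s$ is right exact for every affine simple reflection $s$.

By (BR), $Z_y$ is flat over $\mathfrak t$. Its scheme-theoretic fibre $Z_y^0$ over $0$ is Cohen–Macaulay of pure dimension $n^2-n$.

Finally we use the following classical facts.

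**(C)** [B], [M, III.2 and III.6] On $T^*(G/Q^+)$, the bundle $\mathcal L_\lambda^+$ has no higher cohomology. The graded multiplicity of $V_\nu^*$ in its sections is the Kostka–Foulkes polynomial $K_{\nu\lambda}(t)$. If $\mathrm{HL}_\lambda(t)$ denotes the Hall–Littlewood polynomial evaluated at $(1,\dots,1)$, then $\sum_\lambda K_{\nu\lambda}(t)\mathrm{HL}_\lambda(t)=\dim V_\nu$.

## 3. Sections on the Steinberg variety

**Lemma 3.1.** *Let $\mathcal F$ be $\mathcal O_{Z_y}$ or $\omega_{Z_y}$. Then $\mathcal F\otimes\mathcal L_\lambda$ has no higher cohomology. Its module of sections is graded free over $R$, and taking sections commutes with restriction to $x=0$.*

*Proof.* The inverse of $T_w$ is its adjoint. Since $\omega_{\widetilde{\mathfrak g}}$ is trivial, the kernel of this adjoint is the dualizing sheaf of the transposed correspondence. So the cohomology in question is $R\Gamma(\theta_\mu T_w^{\pm1}\theta_\nu\mathcal O)$ for some $w\in W$, where $\{\mu,\nu\}=\{\lambda,-w_0\lambda\}$.

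By adjunction, $\mathcal O$ lies in degrees $\le0$ for the t-structure of (BM). Hence $R\Gamma(\beta\mathcal O)$ lies in degrees $\le0$ whenever $\beta$ is a positive word in the affine simple generators. The braid $\theta_\mu T_w\theta_\nu$ is such a word: elements of length zero permute the simple generators, and they cancel here because $\mu+\nu$ lies in the root lattice.

For the inverse, write $w=w'w''$ with $w''\in W_\mu$ and $w'$ minimal in $wW_\mu$. The Iwahori–Matsumoto formula gives $\operatorname{len}(t_\mu w'^{-1})=\operatorname{len}(t_\mu)-\operatorname{len}(w')$. Since $T_{w''}$ commutes with $\theta_\mu$, we get
$$\theta_\mu T_w^{-1}\theta_\nu=T_{w''}^{-1}\,\bigl(T_{t_\mu w'^{-1}}\theta_\nu\bigr).$$
The bracket is a positive word. Also $R\Gamma\circ T_{w''}^{-1}\cong R\Gamma$, because $T_s\mathcal O\cong\mathcal O$ for finite simple $s$. This proves the vanishing.

The sheaf $\mathcal F$ is maximal Cohen–Macaulay on $Z_y$, so it is flat over $\mathfrak t$. The other assertions follow by base change. ∎

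**Proposition 3.2.** *The bimodule $\widetilde N_\lambda$ is a direct sum of Soergel bimodules. Restriction identifies $\Gamma^y\widetilde N_\lambda\otimes_R\Bbbk$ with $\Gamma(Z_y^0,\mathcal L_\lambda)$.*

*Proof.* **Step 1: codimension one.** Let $s=(i\,j)$, and work over the open subset of $\mathfrak t$ where no root other than $\pm\alpha_s$ vanishes. There $Z$ is the disjoint union of the subschemes $Z_y\cup Z_{sy}$. Each is induced from the Steinberg variety of $\mathrm{GL}_2\times\mathbb G_m^{n-2}$, whose $\mathrm{GL}_2$ factor records a $2\times2$ matrix and two invariant lines. If $sy<y$, then $Z_y$ is the component where the lines coincide.

For the matrix $\left(\begin{smallmatrix}x_i&b\\0&x_j\end{smallmatrix}\right)$ and the lines through $(1,0)$ and $(1,u)$, the equation is $u(\alpha_s+bu)=0$. Hence, over this open subset and for $sy<y$,
$$Z_y\cap Z_{sy}=Z_y\cap\{\alpha_s=0\}\quad\text{as schemes.}$$

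**Step 2: the two flags.** Let $\mathcal J_i\subset\mathcal O_Z$ be the ideal of functions vanishing on every $Z_y$ with $\operatorname{len}(y)<i$. We claim that restriction gives
$$\mathcal J_i/\mathcal J_{i+1}=\bigoplus_{\operatorname{len}(y)=i}p_y\mathcal O_{Z_y}.\tag{1}$$
The double Schubert polynomial of $y$ restricts to $\pm p_y$ on the graph of $y$, and vanishes on the graph of $y'$ unless $y'\ge y$. This gives the inclusion $\supset$. By flatness, the associated points of $Z_y\cap\{p_y=0\}$ lie over generic points of root hyperplanes. Divisibility by $p_y$ can be tested at these points, so Step 1 gives the inclusion $\subset$.

The sheaves in (1) are maximal Cohen–Macaulay on the Gorenstein scheme $Z$. Applying $\mathcal Hom(-,\mathcal O_Z)$ shows that the opposite filtration by supports has subquotients $\bigoplus_{\operatorname{len}(y)=i}\omega_{Z_y}$.

Decompose $\widetilde N_\lambda$ into $G$-isotypic components. Each is finitely generated over $R^W$, and by Lemma 3.1 each has both flags. Also $H^1(Z,\mathcal L_\lambda)=0$.

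**Step 3: localization.** Let $\mathfrak p\subset R$ be a prime of height one. Over $R_{\mathfrak p}$, the ideal of $Z_y$ in $Z$ is the direct sum of a summand of $\mathcal O_Z$ and, if $\mathfrak p=(\alpha_s)$, of $\omega_{Z_{sy}}$. Its twist by $\mathcal L_\lambda$ therefore has no $H^1$. So
$$(\Gamma^y\widetilde N_\lambda)_{\mathfrak p}=\Gamma(Z_y,\mathcal L_\lambda)_{\mathfrak p}.\tag{2}$$
Together with (1), this shows that every direct summand $F$ of $\widetilde N_\lambda$ satisfies
$$(\Gamma_yF)_{\mathfrak p}\subset p_y(\Gamma^yF)_{\mathfrak p}.\tag{3}$$

**Step 4: splitting.** Let $F\ne0$ be a summand of an isotypic component, and let $y$ have maximal length in its support. Then $\Gamma^yF$ is free, so (3) gives $\Gamma_yF\subset p_y\Gamma^yF$.

Choose a sum $\mathsf B$ of shifts of $\mathsf B_y$ with $\Gamma^y\mathsf B\cong\Gamma^yF$. By (S2), this isomorphism lifts to $\phi:\mathsf B\to F$. By (S1), $\phi$ maps $\Gamma_y\mathsf B$ isomorphically onto $p_y\Gamma^yF$, which therefore equals $\Gamma_yF$. By (S2) again, the inverse $\Gamma_yF\to\Gamma_y\mathsf B$ extends to $\phi':F\to\mathsf B$.

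The degree zero endomorphism $\phi'\phi$ is the identity on $\Gamma_y\mathsf B$. Every nonzero summand of $\mathsf B$ has $\Gamma_y\neq0$, so $\phi'\phi$ is invertible by Fitting's lemma. Thus $\mathsf B$ splits off $F$. Induction on the rank proves the first assertion.

Now $\Gamma^y\widetilde N_\lambda$ is free by (S1), so (2) shows that it equals $\Gamma(Z_y,\mathcal L_\lambda)$. Lemma 3.1 gives the second assertion. ∎

## 4. A filtration of the polynomial ring

Nothing in this section depends on $q$. Let $Q_\lambda^\pm\supset Q^\pm$ be the parabolic subgroups with Weyl group $W_\lambda$. Put
$$M_\lambda^\pm=\Gamma\bigl(G\times^{Q_\lambda^\pm}\mathfrak q_\lambda^\pm,\ \mathcal L_\lambda^\pm\bigr).$$
These are graded modules over $S\otimes_{R^W}R^\lambda$. Define
$$C_\lambda=M_\lambda^+\otimes_{R^\lambda}M_\lambda^-,\qquad N_\lambda=M_\lambda^+\otimes_SM_\lambda^-.$$

**Lemma 4.1.**

1. *$M_\lambda^\pm$ is free over $R^\lambda$. The multiplicity space of $V_\nu^*$ in $M_\lambda^+$ has graded rank $K_{\nu\lambda}(t)$.*
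2. *$M_\lambda^\pm$ is generated over $S$ in degree zero and has Hilbert series $\mathrm{HL}_\lambda(t)/(1-t)^{n^2}$.*
3. *$\operatorname{Tor}^S_{>0}(M_\lambda^+,M_\lambda^-)=0$, and $\widetilde N_\lambda=R\otimes_{R^\lambda}N_\lambda\otimes_{R^\lambda}R$.*

*Proof.* By (C) and graded Nakayama, $R\Gamma(\widetilde{\mathfrak g}^\pm,\mathcal L^\pm_\lambda)$ is a free $R$-module in cohomological degree zero. Its fibre at $0$ is the space of sections on the cotangent bundle. The derived direct image of $\mathcal O$ under the Grothendieck resolution of the Levi factor is $\mathcal O\otimes_{R^\lambda}R$. Hence
$$R\Gamma(\widetilde{\mathfrak g}^\pm,\mathcal L^\pm_\lambda)=R\otimes_{R^\lambda}M_\lambda^\pm,$$
and higher cohomology also vanishes on the parabolic resolutions. This proves part 1.

The fibre product $Z$ is Tor-independent, so
$$R\Gamma(Z,\mathcal L_\lambda)=R\otimes_{R^\lambda}(M_\lambda^+\otimes_S^LM_\lambda^-)\otimes_{R^\lambda}R.$$
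The left side lies in degrees $\ge0$ and the right side in degrees $\le0$. This proves part 3.

For part 2 it suffices to treat $M_\lambda^+$. Push forward the Koszul resolution of the parabolic resolution inside $G/Q_\lambda^+\times\mathfrak g$. By [W, Theorem 5.1.2], this gives a free resolution of $M_\lambda^+$ whose $i$-th term is
$$\bigoplus_jH^j(G/Q_\lambda^+,\Omega^{i+j}\otimes\mathcal L^+_\lambda)\otimes S(-i-j).$$
Its Euler characteristic gives the stated Hilbert series, by [M, III, (2.2)].

Suppose a minimal generator of degree $j>0$ has type $V_\nu^*$. By Bott's theorem, $\nu+\rho\in W(\lambda+\rho-\sigma)$, where $\sigma$ is a sum of $j$ distinct positive roots not orthogonal to $\lambda$. Since $\rho-\sigma$ is a weight of $V_\rho$, we have $\|\rho-\sigma\|\le\|\rho\|$. Thus
$$\|\nu+\rho\|^2\le\|\lambda+\rho\|^2-2(\lambda,\sigma)<\|\lambda+\rho\|^2.$$
Then $\lambda$ is not a weight of $V_\nu$, so $K_{\nu\lambda}=0$. This contradicts part 1. ∎

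Write $S\otimes S=\Bbbk[X,X']$, and let it act on $P$ by $X=AB$ and $X'=BA$. This is equivariant for the action $(A,B)\mapsto(gAg'^{-1},g'Bg^{-1})$ of $G\times G$.

Let $a,b$ be generic diagonal matrices. Put $x_i=a_ib_i$, and for $\mu\in\mathbb Z^n$ put
$$z^\mu=\prod_{\mu_i\ge0}a_i^{\mu_i}\prod_{\mu_i<0}b_i^{-\mu_i}.$$
Every $f\in P$ has a unique expansion
$$f(gag'^{-1},\,g'bg^{-1})=\sum_{\mu\in\mathbb Z^n}f_\mu(g,g',x)\,z^\mu,\qquad f_\mu\in\mathcal R:=\Bbbk[G\times G\times\mathfrak t].$$
Over the locus $\delta(AB)\ne0$, this substitution is a torsor under $(T\times T)\rtimes W$. So the expansion determines $f$, and the set of exponents that occur is $W$-stable. We also get a decomposition of $S\otimes S$-modules
$$P[\delta^{-1}]=\bigoplus_{\lambda\text{ dominant}}P_\lambda^{\mathrm{rs}},\tag{4}$$
where $P_\lambda^{\mathrm{rs}}$ consists of the functions whose exponents lie in $W\lambda$.

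Grade $P$ by $d=\deg_A-\deg_B$, and order weights with the same sum lexicographically. Each dominant weight has finitely many dominant predecessors. Let $P_{\preceq\lambda}$ consist of the $f$ of degree $d=\sum\lambda_i$ whose exponents are all $\preceq\lambda$, and define $P_{\prec\lambda}$ similarly.

This is a multiplicative filtration by bihomogeneous, equivariant $S\otimes S$-submodules, exhaustive in each degree $d$. The map $f\mapsto f_\lambda$ embeds $\operatorname{gr}_\lambda P$ in $\mathcal R$.

Restricting sections to $G\times\mathfrak t$ also maps $C_\lambda$ to $\mathcal R$. Where $\delta\neq0$, the varieties $\widetilde{\mathfrak g}^\pm$ agree with $G/T\times\mathfrak t$. So this map identifies $C_\lambda[\delta^{-1}]$ with the $W_\lambda$-invariant functions of $T\times T$-weight $(\lambda,-\lambda)$ in $\mathcal R[\delta^{-1}]$. Since $C_\lambda$ is free over $R^\lambda$, it embeds in $\mathcal R$.

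**Proposition 4.2.** $\operatorname{gr}_\lambda P=C_\lambda$.

*Proof.* First consider $P'=P[(\det A)^{-1}]=\Bbbk[G]\otimes\Bbbk[X']$. Filter it in the same way, expanding in the monomials $a^\mu$.

The leading coefficients of the matrix coefficients of $A$ in $V_\lambda$ span $V_\lambda^*\otimes V_\lambda$, the degree zero part of $C_\lambda$. So $\operatorname{gr}_\lambda P'\supset C_\lambda$ by Lemma 4.1(2).

Now compare the multiplicity spaces of $V_\nu^*$ for the first copy of $G$, graded by degree in $B$. Their Hilbert series in $P'$ and in $\bigoplus_\lambda C_\lambda$ are
$$\frac{\dim V_\nu}{(1-t)^{n^2}}\qquad\text{and}\qquad\sum_\lambda\frac{K_{\nu\lambda}(t)\,\mathrm{HL}_\lambda(t)}{(1-t)^{n^2}}.$$
These agree by (C). Hence $\operatorname{gr}_\lambda P'=C_\lambda$.

We have $z^\lambda=e_\lambda a^\lambda$, where $e_\lambda=\prod_{\lambda_i<0}x_i^{-\lambda_i}\in R^\lambda$. For $f\in P_{\preceq\lambda}$ we therefore get $e_\lambda f_\lambda\in C_\lambda$. The description of $C_\lambda[\delta^{-1}]$ above then shows that $f_\lambda\in C_\lambda[\delta^{-1}]$. Since $e_\lambda$ and $\delta$ are coprime and $C_\lambda$ is free, $f_\lambda\in C_\lambda$.

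Conversely, write $\lambda=\alpha-w_0\beta$, where the partitions $\alpha$ and $\beta$ record the positive and negative parts of $\lambda$. The product of characters $\chi_\alpha(A)\chi_\beta(B)$ has leading exponent $\lambda$, and its leading coefficient does not involve $x$. So $\operatorname{gr}_\lambda P$ contains a nonzero element of the irreducible $G\times G$-module $V_\lambda^*\otimes V_\lambda$, which generates $C_\lambda$. ∎

For the induction on $n$, write $n=n_1+n_2$. Let $U$ be the variety of pairs of block diagonal matrices $X=X_1\oplus X_2$, $X'=X_1'\oplus X_2'$ such that no eigenvalue of $X_1$ or $X_1'$ is an eigenvalue of $X_2$ or $X_2'$. The action map $G\times G\times U\to\mathfrak g\times\mathfrak g$ is smooth, so restriction to $U$ is exact on equivariant modules.

For dominant $\alpha\in\mathbb Z^{n_1}$ and $\beta\in\mathbb Z^{n_2}$, let $\alpha\cup\beta$ be their sorted concatenation. This operation is strictly increasing in each argument.

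**Lemma 4.3.** *We have $P_n|_U=(P_{n_1}\otimes P_{n_2})|_U$. Under this identification, $P_{\preceq\lambda}$ restricts to*
$$\sum_{\alpha\cup\beta\preceq\lambda}(P_{n_1})_{\preceq\alpha}\otimes(P_{n_2})_{\preceq\beta}.$$

*Proof.* Over $U$, the relations $XA=AX'$ and $X'B=BX$ force $A$ and $B$ to be block diagonal. This gives the first claim.

By its definition, $P^{\mathrm{rs}}_\lambda$ restricts into $\bigoplus_{\alpha\cup\beta=\lambda}P^{\mathrm{rs}}_\alpha\otimes P^{\mathrm{rs}}_\beta$. Summing over $\lambda$ shows that equality holds. So the two filtrations agree after inverting $\delta$. Their graded pieces have no $\delta$-torsion, by Proposition 4.2 and the exactness of restriction. Hence the filtrations agree. ∎

## 5. Twisted Hochschild homology

Let $O$ be $S$, $R$, or the invariant ring of a parabolic subgroup of $W$ in $R$. Let $O_q$ be the quotient of $O\otimes O$ by the elements $f\otimes1-q^{\deg f}\otimes f$, for homogeneous $f$. Put
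$$HH^q_*(O,F)=\operatorname{Tor}_*^{O\otimes O}(F,O_q).$$
On every bimodule $F$ below, the left and right actions of $R^W$ agree.

Suppose $\ell<\infty$, and let $c=\operatorname{tr}X^\ell\in R^W$. Then $c\otimes1-1\otimes c$ kills both $F$ and $O_q$. So $HH^q_*(O,F)$ is a module over
$$\operatorname{Tor}_*^{\Bbbk[c]\otimes\Bbbk[c]}(\Bbbk[c],\Bbbk[c])=\Bbbk[c]\otimes\Lambda[\eta],$$
where $\eta$ has homological degree one. The change of rings isomorphisms used below respect this action, up to the sign of $\eta$. If $\ell=\infty$, put $\eta=0$.

Put $\mathfrak p_0=\mathfrak m$. For $1\le j\le n/\ell$, let $\mathfrak p_j\subset R^W$ be the prime defining the characteristic polynomials $\zeta^{n-\ell j}\varphi(\zeta^\ell)$, with $\varphi$ monic of degree $j$.

Call an $R^W\otimes\Lambda[\eta]$-module $H=\bigoplus_{i\ge0}H_i$ **good** if:

* every associated prime of $H_0$ over $R^W$ is one of the $\mathfrak p_j$;
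* the sequence $0\to\operatorname{tors}H_0\to H_0\xrightarrow{\eta}H_1\xrightarrow{\eta}H_2\to\cdots$ is exact.

Direct sums and direct summands of good modules are good.

**Lemma 5.1.** *For every Soergel bimodule $\mathsf B$, the module $HH^q_*(R,\mathsf B)$ is good.*

*Proof.* First let $\mathsf B=R\otimes_{R^{W_J}}R$, with $W_J=\prod_kS_{n_k}$. Its homology is a sum of shifts of $HH^q_*(R^{W_J},R^{W_J})$. The ring $R^{W_J}$ is polynomial in the block power sums $p_{k,i}$, $1\le i\le n_k$. So the latter homology is the Koszul homology of the elements $(1-q^i)p_{k,i}$, namely
$$\Bbbk[p_{k,i}:\ell\mid i]\otimes\Lambda[dp_{k,i}:\ell\mid i],\qquad\text{with }\ \eta=\sum_{n_k\ge\ell}dp_{k,\ell}.$$
The only associated prime in degree zero is $\mathfrak p_j$, where $j=\sum_k\lfloor n_k/\ell\rfloor$. If $j=0$, the module is $\Bbbk$. If $j>0$, it has no torsion and multiplication by $\eta$ is exact. In both cases it is good.

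Next we prove cyclic invariance. Let $\sigma(x,x')=(x',q^{-1}x)$. Then
$$HH^q_*(R,\mathsf B\otimes_R\mathsf B')=\operatorname{Tor}_*^{R\otimes R}(\mathsf B,\sigma^*\mathsf B').$$
The map $\sigma^2$ is a scalar, so it preserves every graded bimodule up to isomorphism. Applying $\sigma^*$ therefore gives
$$HH^q_*(R,\mathsf B\otimes_R\mathsf B')\cong HH^q_*(R,\mathsf B'\otimes_R\mathsf B)$$
as bigraded $R^W\otimes\Lambda[\eta]$-modules.

Finitely generated bigraded modules satisfy Krull–Schmidt. Fix an indecomposable one that is not good. By (S3), its graded multiplicity in $HH^q_*(R,\mathsf B)$ defines a $\mathbb Z[v^{\pm1}]$-linear trace on the Hecke algebra. This trace vanishes on every $\sum_{w\in W_J}T_w$.

Over $\mathbb Q(v)$ these elements are nonzero multiples of idempotents. The ranks of those idempotents in the irreducible representations form the Kostka matrix, which is invertible. So the trace is zero, and the indecomposable module never occurs. ∎

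From now on write $H_*(F)=HH^q_*(S,F)$. Thus $H_0(F)=F/(X-qX')F$, and $H_0(P)=P/I$.

**Corollary 5.2.** *The module $H_*(C_\lambda)$ is good. Moreover,*
$$R\otimes_{R^\lambda}H_0(C_\lambda)\cong\widetilde N_\lambda/(x-q^{-1}x')\widetilde N_\lambda,\tag{5}$$
*compatibly with multiplication of sections as $\lambda$ varies.*

*Proof.* By Lemma 4.1, both $H_*(C_\lambda)$ and $HH_*^{q^{-1}}(R^\lambda,N_\lambda)$ arise from $M_\lambda^+\otimes_\Bbbk M_\lambda^-$ by imposing equations in the derived sense. For the first, the equations are $X=qX'$ and $x=x'$ in $\mathfrak t/W_\lambda$. For the second, they are $X=X'$ and $x=q^{-1}x'$.

The grading automorphism $q^{-\deg}$ of $M_\lambda^-$ carries the first system to the second, and it is compatible with multiplication of sections. So Lemma 4.1(3) gives
$$HH_*^{q^{-1}}(R,\widetilde N_\lambda)=R\otimes_{R^\lambda}HH_*^{q^{-1}}(R^\lambda,N_\lambda)\cong R\otimes_{R^\lambda}H_*(C_\lambda).$$
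The left side is good, by Proposition 3.2 and Lemma 5.1 for $q^{-1}$. It contains $H_*(C_\lambda)$ as a direct summand. ∎

## 6. A periodic complex

Let $\Theta$ be an $n\times n$ matrix of exterior variables. The Koszul complex $F\otimes\Lambda[\Theta]$, with $\partial\Theta=X-qX'$, computes $H_*(F)$. For $\ell<\infty$, the operator $\eta$ is induced by multiplication by
$$\eta=\sum_{i+j=\ell-1}\operatorname{tr}\bigl(X^i\,\Theta\,(qX')^j\bigr),$$
because $\partial\eta=c(X)-c(X')$. This boundary kills $F$, so $(\partial+\eta)^2=0$.

Let $E(F)$ and $E^{\mathrm{odd}}(F)$ be the even and odd homology of $\partial+\eta$. Taking the component of exterior degree zero gives a natural map
$$\epsilon:E(F)\to H_0(F).$$

**Lemma 6.1.** *If the complex $(H_*(F),\eta)$ is exact in positive degrees, then $E^{\mathrm{odd}}(F)=0$, and $\epsilon$ is an isomorphism onto $\ker(\eta:H_0(F)\to H_1(F))$.*

*Proof.* Use the finite spectral sequence that takes $\partial$-homology first. Its next differential is $\eta$, and the following page is concentrated in exterior degree zero. The edge map is $\epsilon$. ∎

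By Corollary 5.2, $E^{\mathrm{odd}}(C_\lambda)=0$ and $E(C_\lambda)\cong\operatorname{tors}H_0(C_\lambda)$. Induction on $\lambda$ with the long exact sequences now gives $E^{\mathrm{odd}}(P_{\preceq\lambda})=0$ and exact sequences
$$0\to E(P_{\prec\lambda})\to E(P_{\preceq\lambda})\to\operatorname{tors}H_0(C_\lambda)\to0.\tag{6}$$
So $E(P)$ is a filtered module over the filtered ring $P$, with graded pieces $\operatorname{tors}H_0(C_\lambda)$.

**Proposition 6.2.** *If a bihomogeneous ideal $\mathfrak a\subset P$ kills a nonzero element of $E(P)$, then $\dim P/\mathfrak a\ge n^2$.*

*Proof.* We may take the element homogeneous for $d$. Let $0\ne e\in\operatorname{tors}H_0(C_\lambda)$ be its leading term. It is killed by $\operatorname{gr}\mathfrak a$.

**Reduction to the Steinberg variety.** Choose $r$ with $\lambda_i\ge0$ for $i\le r$ and $\lambda_i\le0$ for $i>r$. Let $\Sigma$ be the monoid of dominant weights satisfying the same inequalities. For $\mu,\nu\in\Sigma$ we have $z^\mu z^\nu=z^{\mu+\nu}$. Hence $\mathbf C=\bigoplus_{\mu\in\Sigma}C_\mu$ is a subring of $\operatorname{gr}P$. It is finitely generated, by Lemma 4.1(2) and the surjectivity of Cartan products.

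The rings $P/\mathfrak a$ and $\operatorname{gr}P/\operatorname{gr}\mathfrak a$ have the same Hilbert function. Therefore
$$\dim P/\mathfrak a\ge\dim\mathbf C/\operatorname{Ann}(e).$$

Put $\mathbf N=\bigoplus_{\mu\in\Sigma}\widetilde N_\mu$. By (5), the ring $\mathbf N/(x-q^{-1}x')$ contains $H_0(\mathbf C)$ and is generated over it by $R$, so it is finite over it. It thus suffices to prove that $\dim\mathbf N/\operatorname{Ann}(e)\ge n^2$.

**A composition series.** Consider the additive functor
$$\tau(\mathsf B)=\operatorname{tors}\bigl(\mathsf B/(x-q^{-1}x')\mathsf B\bigr)$$
on Soergel bimodules, with morphisms of all degrees. It is a finite-dimensional graded module over $\operatorname{End}(\bigoplus_y\mathsf B_y)$, so it has a finite composition series. Up to shift, the simple functors are the $L_y$ with $L_y(\mathsf B_y)=\Bbbk$ and $L_y(\mathsf B_{y'})=0$ for $y'\ne y$.

We claim that $L_y$ is the subfunctor of $\Gamma^y(-)\otimes_R\Bbbk$ generated by its value at $\mathsf B_y$. Suppose a homogeneous map $\mathsf B_y\to\mathsf B_{y'}$ is nonzero on $\Gamma^y(-)\otimes_R\Bbbk$. Since $\Gamma^y\mathsf B_{y'}$ is free, the induced map on $\Gamma^y$ has a retraction. By (S2), the retraction lifts to a map $\mathsf B_{y'}\to\mathsf B_y$. The composite is a non-nilpotent degree zero endomorphism of $\mathsf B_y$, so it is invertible. Hence $y'=y$, which proves the claim.

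**Conclusion.** Extend these functors to direct sums and apply them to $\mathbf N$, using Proposition 3.2. Multiplication by an element of $\mathbf N$ is a bimodule endomorphism. So $\tau(\mathbf N)$ has a finite filtration by $\mathbf N$-submodules, each subquotient of which embeds in some $\bigoplus_{\mu\in\Sigma}\Gamma(Z_y^0,\mathcal L_\mu)$.

Since $0\neq e\in\tau(\widetilde N_\lambda)$, its annihilator kills a nonzero section of $\mathcal L_\lambda$ on some $Z_y^0$. As $Z_y^0$ is Cohen–Macaulay, the support of this section contains an irreducible component $Z'$, of dimension $n^2-n$. Give $Z'$ its reduced structure.

Then $\mathbf N/\operatorname{Ann}(e)$ surjects onto the image of $\mathbf N$ in $\bigoplus_\mu\Gamma(Z',\mathcal L_\mu)$. The monoid $\Sigma$ generates $\mathbb Z^n$ and contains regular weights, for which $\mathcal L_\mu$ is very ample on the product of flag varieties. So this image is a domain of dimension $\dim Z'+n=n^2$. ∎

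Let $Y\subset\mathcal X_n$ be the closed subset where $(AB)^{\ell-1}=0$. If $\ell=1$, it is empty. If $\ell=\infty$, let $Y$ be all of $\mathcal X_n$. In that case $AB$ is nilpotent everywhere, since $AB$ and $qAB$ have the same characteristic polynomial.

Let $Y'\subset Y$ be the closed subset where the differential of $(A,B)\mapsto AB-qBA$ is not surjective. It is stable under scaling $A$ and $B$ separately.

**Lemma 6.3.** $\dim Y'<n^2$.

*Proof.* Suppose $AB=qBA$ and $AB$ is nilpotent. The Fitting decomposition of $A$ is preserved by $B$. On one summand $A$ is invertible and $B$ is nilpotent. On the other, $A$ is nilpotent. Stratify these pairs by the Jordan types of the two nilpotent operators.

A nilpotent matrix is conjugate to its nonzero multiples. So the matrices that $q^{\pm1}$-commute with it form a vector space of the same dimension as its centralizer. It follows that each stratum is irreducible of dimension $n^2$. It now suffices to find a point outside $Y'$ in each stratum contained in $Y$.

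Let $J$ be an upper triangular nilpotent Jordan block of size $k$, and let $D=\operatorname{diag}(a,q^{-1}a,\dots,q^{1-k}a)$. Each stratum contains a direct sum of pairs of the forms $(D,J)$ and $(J,D^{-1})$, with independent general parameters $a$. If the stratum lies in $Y$, every block has size $k<\ell$.

Under the trace pairing, the cokernel of the differential is dual to the space of matrices $\Phi$ with
$$B\Phi=q\Phi B,\qquad\Phi A=qA\Phi.$$
At our point, comparing eigenvalues shows that $\Phi$ is block diagonal. On each block, $\Phi D=qD\Phi$ and $J\Phi=q^{\pm1}\Phi J$. Since $k<\ell$, the first equation forces $\Phi$ to be supported on the subdiagonal. The second then kills the subdiagonal entries one after another. So $\Phi=0$. ∎

**Corollary 6.4.** *The map $\epsilon:E(P)\to P/I$ is injective, and its image contains no nonzero nilpotent.*

*Proof.* Multiplication by $\Theta_{ij}$ is a null homotopy for the $(i,j)$ entry of $X-qX'$. The contraction dual to $\Theta_{ij}$ is a null homotopy for the coefficient of $\Theta_{ij}$ in $\eta$. For $\ell<\infty$, these coefficients are, modulo $I$, the entries of $\ell(AB)^{\ell-1}$. Hence $E(P)$ is supported on $Y$.

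At a point of $Y\setminus Y'$, the scheme $\mathcal X_n$ is smooth and its equations form a regular sequence. There $H_{>0}(P)$ vanishes, so $\epsilon$ is an isomorphism by Lemma 6.1. Thus the preimage under $\epsilon$ of the nilradical is supported on $Y'$. It is zero by Proposition 6.2 and Lemma 6.3. ∎

## 7. Proofs of the theorems

Give $P/I$ the quotient filtration. There is a natural surjection
$$\gamma_n:\bigoplus_\lambda H_0(C_\lambda)\longrightarrow\operatorname{gr}(P/I).$$
The following statement contains Theorem A.

**Proposition 7.1.** *The map $\gamma_n$ is an isomorphism, and $P/I$ is reduced.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

**Step 1: no $\mathfrak p_j$ with $j\ge1$ is an associated prime of $\ker\gamma_n$ or of the nilradical.**

Both are $G$-equivariant $S$-modules. Suppose $\mathfrak p_j$ is the annihilator in $R^W$ of an element of one of them. The equivariant submodule generated by that element is finitely generated, and its support maps onto $V(\mathfrak p_j)$ under $\mathfrak g\to\mathfrak g/\!/G$. So this support contains a matrix $X=X_1\oplus X_2$, where $X_1$ has size $n_1=\ell j$ and distinct nonzero eigenvalues, and $X_2$ is nilpotent of size $n_2<n$. We show that both modules vanish near such a matrix.

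Restrict to the slice $U_q=\{X:(X,q^{-1}X)\in U\}$, which contains this matrix. The action map $G\times U_q\to\mathfrak g$ is smooth, so restriction is exact and detects vanishing. By Lemma 4.3, $H_0(P_n)$ restricts to $H_0(P_{n_1})\otimes H_0(P_{n_2})$, and $\gamma_n$ restricts to $\gamma_{n_1}\otimes\gamma_{n_2}$.

Where $X_1$ has distinct eigenvalues, the filtration of $P_{n_1}$ splits by (4), so $\gamma_{n_1}$ is an isomorphism there. By induction $\gamma_{n_2}$ is an isomorphism. So $\ker\gamma_n$ vanishes near $X$.

Next, $\mathcal X_{n_1}$ is smooth where $AB$ has distinct nonzero eigenvalues. To see this, pass to the slice $AB=\operatorname{diag}(x_i)$. There $A$ is invertible, $B$ is determined by $A$ and $x$, and the equations become
$$A_{ik}(x_k-qx_i)=0.$$
At any point $A$ is a monomial matrix, and one of the two factors of each equation is a unit nearby. So the equations are locally linear. Since $\mathcal X_{n_2}$ is reduced by induction, the nilradical vanishes near $X$.

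This proves Step 1. By Corollary 5.2, it follows that $\ker\gamma_n$ is torsion.

**Step 2.** We prove the following by induction on $\lambda$.

* (a) The map $\epsilon$ sends $E(P_{\preceq\lambda})$ onto $\operatorname{tors}H_0(P_{\preceq\lambda})$.
* (b) The map $H_0(P_{\preceq\lambda})\to P/I$ is injective.

Both hold with $P_{\prec\lambda}$ in place of $P_{\preceq\lambda}$, by induction or because $P_{\prec\lambda}=0$. In particular, the sequence
$$0\to H_0(P_{\prec\lambda})\to H_0(P_{\preceq\lambda})\to H_0(C_\lambda)\to0$$
is exact. The modules in (6) are torsion, and $\epsilon$ maps (6) to the left exact sequence of torsion submodules of this sequence. It is surjective on the two outer terms, hence on the middle term. This proves (a).

The kernel in (b) meets $H_0(P_{\prec\lambda})$ trivially, so it embeds in $\ker\gamma_n$. It is therefore torsion. By (a), its elements lift to $E(P_{\preceq\lambda})$. This module embeds in $E(P)$ by (6), and $E(P)$ embeds in $P/I$ by Corollary 6.4. So the kernel is zero, which proves (b).

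**Step 3.** By (b), $\gamma_n$ is an isomorphism. By Corollary 5.2, the associated primes of $P/I$ over $R^W$ are therefore among the $\mathfrak p_j$. By Step 1, the nilradical is torsion. By (a) and (b), it lies in $\epsilon(E(P))$. By Corollary 6.4, it is zero. ∎

**Proof of Theorem B.** By Theorem A, the coordinate ring of the quotient variety is $(P/I)^G$. By Proposition 7.1, it has the same Hilbert series as $\bigoplus_\lambda H_0(C_\lambda)^Gz^\lambda$, where each $x_i$ has bidegree $(1,1)$.

Where $\delta\ne0$, the component $Z_y$ agrees with $G/T\times\mathfrak t$. There $\mathcal L_\lambda$ has nonzero invariant sections exactly when $y\in W_\lambda$, and these have rank one. By Lemma 4.1(3) and Proposition 3.2, $N_\lambda^G$ is therefore free of rank one over $R^\lambda$, with equal left and right actions. Its generator has degree zero, since $(V_\lambda^*\otimes V_\lambda)^G\ne0$.

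By the proof of Corollary 5.2, $H_0(C_\lambda)^G$ is thus the polynomial ring on those block power sums of $R^\lambda$ whose degree is divisible by $\ell$.

A dominant weight is determined by the multiplicities of the integers $k$ among its entries. Put $u_k=ut_1^k$ for $k\ge0$ and $u_k=ut_2^{-k}$ for $k<0$. For $\ell<\infty$, put $\kappa=(t_1t_2)^\ell$. Then Euler's identity gives
$$\sum_nh_nu^n=\prod_{k\in\mathbb Z}\ \sum_{m\ge0}\frac{u_k^m}{\prod_{1\le i\le m/\ell}(1-\kappa^i)}=\prod_{k\in\mathbb Z}\Bigl(\frac1{1-u_k}\prod_{j\ge1}\frac1{1-u_k^\ell\kappa^j}\Bigr).$$
The monomials $u_k^\ell\kappa^j$ run exactly once through the $u^\ell t_1^{\ell i}t_2^{\ell i'}$ with $i,i'\ge1$. For $\ell=\infty$, only the factors $(1-u_k)^{-1}$ occur. ∎
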